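\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\e{\varepsilon}

\begin{document}
\title[Vassiliev invariants of Legendrian and pseudo-Legendrian knots]
{A short proof that Legendrian and pseudo-Legendrian knots have the same Vassiliev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Tchernov proved that in every cooriented contact $3$-manifold, and for all Abelian coefficients, Legendrian knots have the same Vassiliev invariants as knots nowhere tangent to a coorienting vector field. His proof rests on the stabilization theorem of Fuchs and Tabachnikov and on Gromov's $h$-principle.

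We give an elementary proof that uses neither. Copies of one model arc make a compact family of curves Legendrian without changing their double points. This operation acts as the identity on the successive quotients of the Vassiliev filtration, and the theorem follows from the five lemma.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the statement of the result and its history. The terminology is explained in Section~\ref{definitions}.

Let $(M,C)$ be a contact $3$-manifold and let $V$ be a vector field transverse to $C$. A curve is \emph{Legendrian} if it is tangent to $C$, and \emph{pseudo-Legendrian} if it is nowhere tangent to $V$. (The latter term comes from R.~Benedetti and C.~Petronio~\cite{BP}. As in~\cite{T2}, we keep $V$ fixed during isotopies.) An invariant of pseudo-Legendrian knots restricts to an invariant of Legendrian knots, and one may ask which Vassiliev invariants arise in this way.

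D.~Fuchs and S.~Tabachnikov~\cite{FT} identified the $\C$-valued Vassiliev invariants of Legendrian knots in the standard $\R^3$ with those of framed knots. V.~Tchernov~\cite{T1} extended this to many contact manifolds and showed that it fails in others. He then proved that the comparison with pseudo-Legendrian knots never fails.

Let $\mathcal A$ be an Abelian group, let $\mathcal L$ be a component of the space of Legendrian immersions $S^1\to M$, and let $\mathcal L_p\supset\mathcal L$ be the corresponding component of the space of pseudo-Legendrian immersions.

\begin{thm1}[Tchernov~\cite{T2}]\label{first}
Restriction is an isomorphism from the group of $\mathcal A$-valued Vassiliev invariants of pseudo-Legendrian knots in $\mathcal L_p$ to that of Legendrian knots in $\mathcal L$. The same holds for the invariants of order $\le n$, for each $n$.
\end{thm1}
This is contained in Theorem~\ref{isomorphism} below.

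The proof in~\cite{T2} has two halves. The first shows that Vassiliev invariants agree on Legendrian knots that are pseudo-Legendrian isotopic. It uses a $C^0$-controlled form of the theorem of~\cite{FT} that smoothly isotopic Legendrian knots have a common stabilization, and it matches the numbers of stabilizations by a framing computation and an Euler class computation. The second half extends an invariant to all pseudo-Legendrian knots by a recursion. It uses a calculus of kinks, the Chow--Rashevskii theorem and Gromov's $h$-principle. The stabilization theorem in general contact $3$-manifolds later received a proof by convex surface theory, due to F.~Ding and H.~Geiges~\cite{DG}, and a parametric version, due to R.~Casals and \'A.~del Pino~\cite{CP}. These results concern the first half, and we know of no earlier proof of Theorem~\ref{first} that avoids the stabilization theorem.

Our proof needs none of these ingredients. We replace each curve $K$ of a compact family by a Legendrian curve $WK$ with the same double points. We never determine the isotopy type of $WK$, which may even have acquired local knots. It is enough that $WK$ is \emph{homotopic} to $K$ with the double points held fixed, because such a homotopy is invisible in the successive quotients of the Vassiliev filtration. This one construction gives both injectivity and surjectivity on the quotients. Beyond calculus and the five lemma, we use only Darboux coordinates and general position.

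Several of the ideas are borrowed. The homotopy invariance just mentioned (Proposition~\ref{homotopy}) is the basic principle of Vassiliev theory~\cite{V,BL}. Successive quotients were already compared in~\cite{FT}, by means of the Kontsevich integral. Legendrian approximation by rapid oscillations is classical, see~\cite[Theorem~3.3.1]{G}, and the formula in Proposition~\ref{step} is of the convex integration type used in~\cite{HMW}. Our model arc goes up and then down, and it is a variant of the ``area controllers'' of~\cite{CP}.

\section{Conventions and definitions}\label{definitions}
Manifolds, vector fields and curves are smooth. The manifold $M$ need not be compact, and the group $\mathcal A$ may have torsion. We write $C=\ker\alpha$ and orient $M$ by $\alpha\wedge d\alpha$. The field $V$ is an arbitrary vector field with $\alpha(V)>0$, and $\Phi^r$ is its local flow. The space $\R^3$ carries the contact structure $\ker(dz-y\,dx)$.

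A \emph{curve} is an immersion $S^1\to M$, and a \emph{knot} is an embedded curve. Spaces of curves have the $C^\infty$ topology. The following definitions apply in each of the two \emph{categories}, Legendrian and pseudo-Legendrian.

A \emph{singular knot with $k$ double points} is a curve $K$ whose only self-intersections are $k$ distinct points $K(p_i)=K(q_i)$, each of which is \emph{transverse}: the velocities $K'(p_i)$ and $K'(q_i)$ are independent. A knot of the same category close to $K$ is a \emph{resolution} of $K$. Its sign $\sigma_i=\pm1$ at the $i$-th double point is the orientation of the frame formed by $K'(p_i)$, $K'(q_i)$ and the vector from the second strand to the first. The signs $\sigma=(\sigma_1,\dots,\sigma_k)$ determine the resolution $K^\sigma$ up to isotopy. An $\mathcal A$-valued isotopy invariant, extended linearly, has \emph{order $\le n$} if it vanishes on the sum
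\begin{equation}\label{bracket}
\sum_{\sigma\in\{\pm1\}^k}\sigma_1\cdots\sigma_k\,K^\sigma
\end{equation}
for every singular knot with $k=n+1$ double points. A \emph{Vassiliev invariant} is an invariant of order $\le n$ for some $n$.

\subsection{Isomorphism of the Vassiliev filtrations and of the groups of invariants}
Let $F_0$ be the free Abelian group on the isotopy classes of all Legendrian knots in $M$. For a singular Legendrian knot $K$, denote the sum~\eqref{bracket} by $[K]\in F_0$. Let $F_k$ be the subgroup generated by the elements $[K]$ such that $K$ has $k$ double points. Resolving one double point first shows that $F_{k+1}\subset F_k$.

Define $[K]_p$ and $F_k^p$ in the same way in the pseudo-Legendrian category. The natural homomorphism $\iota:F_0\to F_0^p$ sends $[K]$ to $[K]_p$, and hence $F_k$ to $F_k^p$.

\begin{thm}\label{graded}
For every $k\ge0$ the map $F_k/F_{k+1}\to F_k^p/F_{k+1}^p$ induced by $\iota$ is an isomorphism.
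\end{thm}

The proof occupies Sections~\ref{propositions} and~\ref{proofgraded}.

Let $V_n^{\mathcal L}$ and $V_n^{\mathcal L_p}$ be the groups of $\mathcal A$-valued invariants of order $\le n$ of knots in $\mathcal L$ and in $\mathcal L_p$.

\begin{thm}\label{isomorphism}
Inclusion induces a bijection between the components of the spaces of Legendrian and of pseudo-Legendrian curves. For corresponding components $\mathcal L\subset\mathcal L_p$ and every $n\ge 0$, the restriction map $V_n^{\mathcal L_p}\to V_n^{\mathcal L}$ is an isomorphism.
\end{thm}

We deduce this from Theorem~\ref{graded} in Section~\ref{proofisomorphism}.

\section{Proofs}
\subsection{Propositions used in the proof of Theorem~\ref{graded}}\label{propositions}

\begin{prop}\label{homotopy}
Let $K_0$ and $K_1$ be singular Legendrian knots with $k$ double points. Suppose that they are joined by a homotopy $K_\tau$ of Legendrian curves during which these double points $K_\tau(p_i)=K_\tau(q_i)$ stay fixed and transverse. Then $[K_0]-[K_1]\in F_{k+1}$. The same holds in the pseudo-Legendrian category.
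\end{prop}

\begin{emf}\label{generalposition}\emph{Proof of Proposition~\ref{homotopy}.}
This is the usual general position argument. In either category, a perturbation supported near one parameter value can move the corresponding point in any direction, and can turn the tangent line there in any direction the category allows. For pseudo-Legendrian curves this holds because the condition is open. For a Legendrian curve, take Darboux coordinates centered at the point, and apply to a short arc the contact flows of the Hamiltonians $1$, $x$, $y$, $x^2+y^2$, cut off near the origin.

New self-intersections cannot occur at pairs of parameters near the diagonal or near $(p_i,q_i)$. So we may apply the transversality theorem, using perturbations supported away from the $p_i$, $q_i$ and from $\tau=0,1$. With $\tau$ and the curve parameters as unknowns, an extra double point is given by $3$ equations in $3$ unknowns. The other events are overdetermined: a nontransverse extra double point (at least $4$ equations in $3$ unknowns), a further strand through a fixed double point ($3$ in $2$), a triple point ($6$ in $4$), and two simultaneous extra double points ($6$ in $5$).

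Thus a perturbed homotopy is an isotopy of singular knots except at finitely many moments, when there is exactly one extra transverse double point. On passing such a moment $\tau_0$, the element $[K_\tau]$ changes by $\pm[K_{\tau_0}]\in F_{k+1}$. \qed
\end{emf}

Without the parameter $\tau$, the same count shows that in either category an immersed curve or arc becomes embedded after a small perturbation near its self-intersections.

Next we construct a Legendrian arc that climbs to height $1$ with small slope.

\begin{prop}\label{step}
For every $\e>0$ there is a homotopy of Legendrian immersions $(X_\tau,Y_\tau,Z_\tau):[0,1]\to\R^3$, $\tau\in[0,1]$, such that:
\begin{description}
\item[1] for $\tau=0$ the arc is $t\mapsto(t,0,0)$, while for $\tau=1$ it is embedded and $Z_1(1)=1$;
\item[2] $X_\tau$ maps $(\frac14,\frac34)$ into itself, and outside this interval $X_\tau(t)=t$ and $Y_\tau(t)=0$;
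\item[3] $Z_\tau(0)=0$, $|Z_\tau|<2$ and $|Y_\tau|<\e/2$.
\end{description}
\end{prop}

\begin{emf}\emph{Proof of Proposition~\ref{step}.}
Take a nonzero smooth function $\chi:[0,1]\to[0,\frac12]$ supported in $[\frac25,\frac35]$, and let $w(t)=N^{-1}\chi(t)\sin Nt$. For a constant $c>0$ put
\[
X_\tau=t-\tau(w')^3,\qquad Y_\tau=\tau cw,\qquad Z_\tau=\int_0^tY_\tau\,dX_\tau .
\]
These arcs are Legendrian. They are immersed, because $Y_\tau'=0$ implies $\tau w'=0$ and hence $X_\tau'=1$. Since $w=O(1/N)$ and $w'=\chi\cos Nt+O(1/N)$, integration by parts gives
\[
Z_\tau(t)=c\Bigl(\tau^2\int_0^t(w')^4+O(1/N)\Bigr),
\qquad\text{where}\qquad
\lim_{N\to\infty}\int_0^1(w')^4=\frac38\int_0^1\chi^4>0 .
\]
Choose $c$ so that $Z_1(1)=1$. Then $c$ stays bounded as $N\to\infty$, so $Y_\tau=O(1/N)$ and $|Z_\tau|\le1+O(1/N)$. Also $|X_\tau-t|\le\frac18+O(1/N)<\frac25-\frac14$ for large $N$.

For large $N$ this gives everything except embeddedness. By \textbf{2}, both parameters of any self-intersection lie in $(\frac14,\frac34)$. Remove the self-intersections of the final arc by a small Legendrian perturbation supported in this interval, and append the perturbation to the homotopy. \qed
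\end{emf}

\begin{defin}\label{ribbon}
The \emph{ribbon} of a pseudo-Legendrian curve $K$ is the map
\[
R_K(t,r)=\Phi^r(K(t)),
\]
defined for $t\in S^1$ and small $|r|$. It is an immersion with $\p_rR_K=V$. Therefore every \emph{graph} $t\mapsto R_K(t,f(t))$ is pseudo-Legendrian.

Let $D\subset S^1$ be finite. A compact set $\mathcal K$ of pseudo-Legendrian curves is \emph{$D$-admissible} if there is a \emph{width} $\delta>0$ with the following property. For every $K\in\mathcal K$ the ribbon $R_K$ is defined on the annulus $S^1\times[-\delta,\delta]$, and any two distinct points of the annulus with the same image both lie over $D$.
\end{defin}

A compact set of pseudo-Legendrian \emph{knots} is $\varnothing$-admissible, because their ribbons are immersions that are injective on $r=0$. A finite union of admissible sets is admissible for the union of the sets $D$.

\begin{prop}\label{replacement}
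Let $\mathcal K$ be $D$-admissible. There is a continuous map $W$ from $\mathcal K$ to the space of Legendrian curves such that for every $K\in\mathcal K$:
\begin{description}
\item[a] $K$ is joined to $WK$ by a pseudo-Legendrian homotopy that preserves, at each $t\in D$, the point of the curve and its velocity modulo $V$; if $K$ is Legendrian, so is the homotopy;
\item[b] $WK(t)=WK(t')$ if and only if $K(t)=K(t')$.
\end{description}
\end{prop}

\begin{emf}\emph{Proof of Proposition~\ref{replacement}.}
We cut the ribbon into rectangles, thicken them to Darboux boxes, and place a model arc in each box. All the objects constructed depend continuously on $K$. By compactness, all the constants can be chosen independently of $K$.

\smallskip
\emph{Rectangles.}
Since $V$ is transverse to $C$, the contact planes cut out a line field $dr=a_K(t,r)\,dt$ on the annulus $S^1\times[-\delta,\delta]$. We call its integral curves \emph{leaves}. Their images under $R_K$ are Legendrian. The functions $a_K$ are uniformly bounded, so we can divide $S^1$ into at least two arcs, so short that over each of them the height $r$ of a leaf varies by less than $\delta/7$. Include $D$ among the vertices of this subdivision.

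Identify an arc $I$ of the subdivision affinely with $[0,3]$. For $|z|\le6$ let $r=g(x,z)$, $x\in[0,3]$, be the leaf with $g(0,z)=z\delta/7$. It stays in the annulus, and $\p_zg>0$. Put
\[
P(x,z)=R_K\bigl(x,g(x,z)\bigr).
\]
Following the leaf through $(3,0)$ backwards, we find a unique $h\in(-1,1)$ with $g(3,h)=0$. Thus $K|_I$ runs from $P(0,0)$ to $P(3,h)$. If $K$ is Legendrian, then $g(x,0)\equiv0$ and $h=0$.

\smallskip
\emph{Boxes.}
Fix a complex structure $J$ on the oriented plane bundle $C$, and a connection on $TM=C\oplus\R V$ that preserves $C$. A geodesic of this connection that starts tangent to $C$ remains tangent to $C$. The map
\[
(x,u,z)\mapsto\exp_{P(x,z)}\bigl(u\,J\p_xP\bigr)
\]
is a local diffeomorphism for small $|u|$. In these coordinates $\p_u$ is tangent to $C$ and $\p_z$ is transverse to it. Hence $C=\ker(dz-y\,dx)$ for a function $y(x,u,z)$, which vanishes for $u=0$ because $\p_xP\in C$. The contact condition says that $\p_uy\ne0$, so we may use $y$ as a coordinate in place of $u$. For small $\e$ we obtain contact immersions
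\[
B_I:[0,3]\times[-\e,\e]\times[-6,6]\to M,\qquad B_I(x,0,z)=P(x,z).
\]
Regard them as one map $B$ on the disjoint union of the boxes, one box for each $I$. Call $\{\frac14\le x\le\frac74\}$ the \emph{inner part} of a box. If $\e$ is small enough, then for all $K\in\mathcal K$:
\begin{equation}\label{separate}
\text{no point of an inner part has the same $B$-image as another point.}
\end{equation}
Otherwise let $\e\to0$ and pass to convergent subsequences of the offending curves and pairs of points. The two limit points lie in $\{y=0\}$ and have the same image. They are distinct, since the maps $B$ are local diffeomorphisms depending continuously on $K$. One of them lies over the interior of its arc $I$, so they give distinct points of the annulus, not both over $D$. This contradicts admissibility.

\smallskip
\emph{The model arc.}
Apply Proposition~\ref{step} with this $\e$. Fix a smooth $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Define an arc $\Lambda_\tau$, parametrized by $I=[0,3]$, by the following formulas, in which $t\in[0,1]$:
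\begin{align*}
\Lambda_\tau(t)&=\bigl(X_\tau(t),\ Y_\tau(t),\ Z_\tau(t)\bigr),\\
\Lambda_\tau(1+t)&=\bigl(1+X_\tau(t),\ (h-1)Y_\tau(t),\ Z_\tau(1)+(h-1)Z_\tau(t)\bigr),\\
\Lambda_\tau(2+t)&=\bigl(2+t,\ 0,\ h(1-\beta(t))Z_\tau(1)+h\beta(t)\bigr).
\end{align*}
So $\Lambda_1$ climbs to height $1$, descends to height $h$, and then runs horizontally. Each $\Lambda_\tau$ is smooth and lies in the box. It equals $(t,0,0)$ near $t=0$ and $(t,0,h)$ near $t=3$. Define $K_\tau$ by $K_\tau|_I=B_I\circ\Lambda_\tau$. On both sides of a vertex $t_0$, this is the graph of the leaf through $(t_0,0)$. Hence $K_\tau$ is smooth and closed, and at the vertices it has the same points as $K$ and the same velocities modulo $V$.

The first two pieces of $\Lambda_\tau$ are Legendrian immersions, since $h\ne1$. The third piece gives a graph in the ribbon, and this graph is a leaf if $\tau=1$ or $h=0$. Therefore every $K_\tau$ is pseudo-Legendrian, the curve
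\[
WK:=K_1
\]
is Legendrian, and every $K_\tau$ is Legendrian if $K$ is. Finally, $K_0$ is the graph of a function $f$ that vanishes at the vertices, and vanishes identically if $K$ is Legendrian. The graphs of $\theta f$, $0\le\theta\le1$, join $K$ to $K_0$. This proves \textbf{a}.

\smallskip
\emph{Double points.}
The arc $\Lambda_1$ is embedded, since its three pieces are embedded and their interiors lie over disjoint intervals of the $x$-axis. Suppose that $WK(t)=WK(t')$ with $t\ne t'$. Then $t$ and $t'$ give distinct points of the boxes, and by~\eqref{separate} neither lies in an inner part. Outside the inner parts $WK$ is a graph in the ribbon, so $t,t'\in D$ by admissibility. Admissibility also says that the self-intersections of $K$ have their parameters in $D$. Since $WK=K$ on $D$, this proves \textbf{b}. \qed
\end{emf}

\subsection{Proof of Theorem~\ref{graded}}\label{proofgraded}
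Call a singular pseudo-Legendrian knot \emph{generic} if the two velocities at each double point are independent modulo $V$. Singular Legendrian knots are generic. Any singular pseudo-Legendrian knot $K$ becomes generic after its branches are tilted slightly, and this does not change $[K]_p$. So the groups $F^p_k$ are generated by generic singular knots.

\begin{emf}\label{cube}\emph{The cube of resolutions.}
Let $K$ be generic with $k$ double points $K(p_i)=K(q_i)$, and let $D$ consist of the $p_i$ and $q_i$. A narrow ribbon of $K$ can meet itself only at pairs of parameters close to some $\{p_i,q_i\}$. In a flow box of $V$ around the double point, the two branches project along $V$ to transverse arcs, so such a pair is exactly $\{p_i,q_i\}$. Thus $\{K\}$ is $D$-admissible, say with width $2\delta$.

Choose smooth functions $b_i:S^1\to[-\delta,\delta]$ with disjoint supports, such that $b_i$ vanishes on $D\setminus\{p_i\}$ and $\bigl(K'(p_i),K'(q_i),b_i(p_i)V\bigr)$ is a positive frame. The \emph{cube} of $K$ is the family of graphs
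\[
K^s(t)=R_K\Bigl(t,\sum_is_ib_i(t)\Bigr),\qquad s\in[-1,1]^k .
\]
Their ribbons of width $\delta$ are parts of the ribbon of $K$ of width $2\delta$, so the cube is $D$-admissible. The self-intersections of $K^s$ are exactly the pairs $\{p_i,q_i\}$ with $s_i=0$. The vertices $K^\sigma$, $\sigma\in\{\pm1\}^k$, represent the resolutions of $K$ with signs $\sigma$.

Let $W$ be given by Proposition~\ref{replacement} for any admissible set containing this cube. By \textbf{a} and \textbf{b}, the curve $WK$ is a singular Legendrian knot with the same $k$ double points as $K$. By \textbf{b}, the curves $W(K^{\theta\sigma})$, $0<\theta\le1$, form an isotopy of Legendrian knots, and they tend to $WK$ as $\theta\to0$. So they represent a resolution of $WK$. Its signs are $\sigma$, because $W$ preserves the points at $p_i$ and $q_i$, which are displaced from each other along $V$, and preserves the velocities there modulo $V$. Therefore
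\begin{equation}\label{commute}
[WK]=\sum_\sigma\sigma_1\cdots\sigma_k\,W(K^\sigma)\quad\text{in }F_0 .
\end{equation}
Since $K$ is generic, its double points stay transverse during the homotopy in \textbf{a}. Proposition~\ref{homotopy} gives
\begin{align}
[WK]_p&\equiv[K]_p\pmod{F^p_{k+1}},\label{pseudo}\\
[WK]&\equiv[K]\pmod{F_{k+1}}\qquad\text{if $K$ is Legendrian.}\label{legendrian}
\end{align}
\end{emf}

\begin{emf}\emph{Surjectivity.}
By~\eqref{pseudo}, each generator $[K]_p$ of $F_k^p/F_{k+1}^p$ is the image of $[WK]\in F_k$.
\end{emf}

\begin{emf}\emph{Injectivity.}
Let $e=\sum_im_i[K_i]$, where the $K_i$ are singular Legendrian knots with $k$ double points, and suppose that $\iota(e)\in F_{k+1}^p$. Then
\begin{equation}\label{relation}
\sum_im_i[K_i]_p=\sum_jn_j[H_j]_p
\end{equation}
for finitely many generic singular knots $H_j$ with $k+1$ double points. Take the cubes of all the $K_i$ and $H_j$. Whenever two of their vertices are pseudo-Legendrian isotopic, choose an isotopy between them. These finitely many cubes and isotopies form an admissible set. Apply Proposition~\ref{replacement} to it.

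The resulting map $W$ turns the chosen isotopies into Legendrian isotopies. Now~\eqref{relation} is an identity in the free Abelian group on the isotopy classes of the vertices, so it remains true, in $F_0$, when $W$ is applied to each vertex. By~\eqref{commute} it becomes
\[
\sum_im_i[WK_i]=\sum_jn_j[WH_j].
\]
The right side lies in $F_{k+1}$. By~\eqref{legendrian}, the left side is congruent to $e$ modulo $F_{k+1}$. Hence $e\in F_{k+1}$. \qed
\end{emf}

\subsection{Proof of Theorem~\ref{isomorphism}}\label{proofisomorphism}
The map $\iota$ sends the exact sequence
\[
0\to F_n/F_{n+1}\to F_0/F_{n+1}\to F_0/F_n\to0
\]
to its pseudo-Legendrian counterpart. By Theorem~\ref{graded}, the five lemma and induction on $n$, the map
\begin{equation}\label{quotients}
F_0/F_{n+1}\to F_0^p/F_{n+1}^p
\end{equation}
is an isomorphism for every $n\ge0$.

Every component of the space of Legendrian curves contains a knot, and the two resolutions of a double point lie in the same component. Together with Proposition~\ref{homotopy} for $k=0$, this shows that $F_0/F_1$ is the free Abelian group on the components. The same holds for $F_0^p/F_1^p$. So the case $n=0$ of~\eqref{quotients} says that $\mathcal L\mapsto\mathcal L_p$ is a bijection.

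For any $n$, both sides of~\eqref{quotients} are direct sums over the components, and the summand of $\mathcal L$ is mapped to the summand of $\mathcal L_p$. Hence it is mapped isomorphically. By definition, $V_n^{\mathcal L}$ and $V_n^{\mathcal L_p}$ are the groups of homomorphisms from these two summands to $\mathcal A$, and the induced map $V_n^{\mathcal L_p}\to V_n^{\mathcal L}$ is restriction. This proves Theorem~\ref{isomorphism}. Taking the union over $n$ completes the proof of Theorem~\ref{first}. \qed

\end{document}
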